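\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\title{A linear recursion for the subgroup zeta functions of Grenham's groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\ul}{\underline}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\maketitle

\begin{abstract}
\noindent We give a short, self-contained proof of Voll's formula for
the local subgroup zeta functions of the nilpotent groups
$\Z^{2(n-1)}\rtimes\Z$ studied by Grenham. One count of subspaces of
$\Fp^{\,n-1}$ yields a triangular system of linear equations, and the
formula is its solution by back-substitution. Inverting the matrix of
the system gives the local functional equations.
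\end{abstract}

\section{Introduction}

Let $n\geq2$ and $d:=n-1$. Grenham's group $G_n$ has generators
$x_1,\dots,x_n,y_1,\dots,y_d$ and relations $[x_i,x_n]=y_i$ for
$1\leq i\leq d$, all other pairs of generators commuting. It is a
semi-direct product $\Z^{2d}\rtimes\langle x_n\rangle$ of nilpotency
class~$2$. Its subgroup zeta function is the product, over all
primes~$p$, of the series
$$\zeta^{\leq}_{G_n,p}(s):=\sum_{H}|G_n:H|^{-s},$$
in which $H$ ranges over the subgroups of $p$-power index.
Voll~\cite{Voll06} determined these series for all $n$ and~$p$. Our
aim is a simpler proof of his theorem.

We write $\zeta_p(s):=(1-p^{-s})^{-1}$ and $\ul{X}:=X/(1-X)$. The
Gaussian binomial $\binom{j}{i}_q$ is taken to be zero for $i>j$. For
$I=\{i_1<\dots<i_l\}\subseteq\{1,\dots,d-1\}$ let
$$b_{d,I}(q):=\binom{i_2}{i_1}_q\binom{i_3}{i_2}_q\cdots\binom{d}{i_l}_q,
\qquad b_{d,\emptyset}(q):=1,$$
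so that $b_{d,I}(p)$ counts the flags of type $I$ in $\Fp^d$.

\begin{theorem}[Voll {\cite[Theorem~1]{Voll06}}]\label{main}
Let $n\geq2$ and let $p$ be any prime. Put
\begin{equation}\label{data}
q:=p^{-1},\qquad X_i:=p^{(d-i)(n+1+i-2s)},\qquad
Y_i:=p^{(d-i)(n+i-s)-s}\qquad(0\leq i\leq d).
\end{equation}
Then
$$\zeta^{\leq}_{G_n,p}(s)=\zeta_p(s-1)\cdots\zeta_p(s-n+1)\,
\zeta_p(ns-n(n-1))\cdot W,$$
where $W:=\sum_{I\subseteq\{1,\dots,d-1\}}b_{d,I}(q)\,W_I$ and
\begin{equation}\label{WI}
W_I:=\ul{X_0}\prod_{i\in I}\ul{X_i}
+\ul{Y_d}\prod_{i\in I}\ul{Y_i}
+\sum_{j\in I}\prod_{\substack{i\in I\\ i\leq j}}\ul{Y_i}
  \prod_{\substack{i\in I\\ i\geq j}}\ul{X_i}
+\sum_{j\in I\cup\{d\}}\prod_{\substack{i\in I\\ i<j}}\ul{Y_i}
  \prod_{\substack{i\in I\\ i\geq j}}\ul{X_i}.
\end{equation}
\end{theorem}

The quantities $X_d$ and $Y_0$ do not occur in~$W$. We include them
in~\eqref{data} because they occur in the proof. Note that $X_d=1$
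and $(1-Y_0)^{-1}=\zeta_p(ns-n(n-1))$.

\begin{corollary}[Voll {\cite[Corollary~1]{Voll06}}]\label{funeq}
As a rational function of $p$ and $p^{-s}$, the local zeta function
satisfies
$$\zeta^{\leq}_{G_n,p}(s)\big|_{p\to p^{-1}}
=-p^{\binom{2n-1}{2}-(2n-1)s}\,\zeta^{\leq}_{G_n,p}(s).$$
\end{corollary}

For $n=2$ we have $W=1+\ul{X_0}+\ul{Y_1}$ with $X_0=p^{3-2s}$ and
$Y_1=p^{-s}$, and Theorem~\ref{main} is the formula of Grunewald,
Segal and Smith~\cite{GSS88} for the Heisenberg group. The cases
$n=3,4,5$ are due to Grenham~\cite{Grenham88}. Corollary~\ref{funeq}
was conjectured by du~Sautoy~\cite{duS03}; for almost all primes it is
now also an instance of the general results of~\cite{Voll10}. The only
earlier proof of Theorem~\ref{main} known to us is the one
in~\cite{Voll06}, to which the recent papers \cite{CSV24,ShenVoll26}
still refer.

That proof passes to the Lie ring of $G_n$ and reduces the problem to
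a sum over pairs $(m,\Lambda)$, with $m\geq0$ and $\Lambda$ a lattice
in the centre. It then sorts the lattices by their elementary
divisors, quotes a formula for the number of lattices of each type,
and cuts the range of $m$ into intervals depending on the type. The
resulting nested geometric series are summed, and auxiliary
denominators are cancelled and terms regrouped to reach~\eqref{WI}.

We keep Voll's reduction, whose method goes back to~\cite{GSS88}, and
carry it out directly in the group. Everything after it is replaced by
one observation. The step
$$(m,\Lambda)\longmapsto
\bigl(\max\{m-1,0\},\ p^{-1}\Lambda\cap\Z^d\bigr)$$
changes the summand by a factor that depends only on the rank of
$\Lambda$ modulo $p$ and on whether $m=0$. This gives a triangular
linear system with $2n$ unknowns, and the terms of~\eqref{WI} are
exactly the terms produced by back-substitution. No elementary
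divisors or formulae for the number of lattices of given type are
needed, and nothing has to cancel.

Some of the ingredients have precedents. Lemma~\ref{step} is a
one-step form of Birkhoff's count of subgroups of finite abelian
$p$-groups~\cite{Birkhoff35,Butler94}. The idea of treating a finite
abelian $p$-group one layer at a time also underlies the Markov chains
of Fulman~\cite{Fulman01} and Evans~\cite{Evans02}. The
sum~\eqref{chains} below runs over the chains in a product of two
chains. It is thus, up to a factor $1-Y_0$, a generalized Igusa
function in the sense of Carnevale, Schein and Voll~\cite{CSV24}, and
Corollary~\ref{funeq} could be deduced from their reciprocity theorem.
Our direct argument for the corollary is a small instance of the
method of zeta and M\"obius matrices used by Adin and
Bauer~\cite{AdinBauer26}. The proofs below do not rely on any of these
works.

Section~\ref{proofs} begins by solving the linear system
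(Lemma~\ref{solve}). In Section~\ref{proof cor} we derive
Corollary~\ref{funeq} from Theorem~\ref{main}. The theorem is proved
in Section~\ref{proof thm}, which is independent of
Section~\ref{proof cor}.

\section{Proofs}\label{proofs}

Both results rest on the following system in the unknowns
$\xi_0,\dots,\xi_d,\eta_0,\dots,\eta_d$:
\begin{equation}\label{system}
\xi_i=X_i\sum_{j=i}^d\binom{j}{i}_q\xi_j,\qquad
\eta_i=Y_i\sum_{j=i}^d\binom{j}{i}_q(\eta_j+\xi_j)
\qquad(0\leq i\leq d).
\end{equation}

\begin{lemma}\label{solve}
Let $q$ and the $X_i,Y_i$ be elements of a field, with $X_d=1$ and all
the other $X_i,Y_i$ different from~$1$. Then~\eqref{system} has
exactly one solution with $\xi_d=1$. For this solution,
$$S:=\sum_{j=0}^d(\eta_j+\xi_j)=\frac{W}{1-Y_0}.$$
\end{lemma}

\begin{proof}
The equation for $\xi_d$ is vacuous. The others are equivalent to
$$\xi_i=\ul{X_i}\sum_{j>i}\binom{j}{i}_q\xi_j\quad(i<d),\qquad
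\eta_i=\ul{Y_i}\Biggl(\sum_{j>i}\binom{j}{i}_q\eta_j
+\sum_{j\geq i}\binom{j}{i}_q\xi_j\Biggr),$$
which determine $\xi_{d-1},\dots,\xi_0,\eta_d,\dots,\eta_0$ in turn.
By~\eqref{system} we have $\eta_0=Y_0S$, so
$$(1-Y_0)S=\eta_1+\dots+\eta_d+\xi_0+\dots+\xi_d.$$
Substitute repeatedly on the right until only $\xi_d=1$ remains. A run
of substitutions passes through the $\eta_a$ for $a$ in some set
$A\subseteq\{1,\dots,d\}$, and then through the $\xi_c$ for $c$ in
some set $C\subseteq\{0,\dots,d-1\}$, each in increasing order, before
it ends at~$\xi_d$. The only constraint is that $a\leq c$ for all
$a\in A$ and $c\in C$; we write this as $A\leq C$. Since
$\binom{j}{0}_q=\binom{j}{j}_q=1$, the binomials collected on the way
multiply to $b_{d,I}(q)$, where $I=(A\cup C)\setminus\{0,d\}$. Hence
\begin{equation}\label{chains}
(1-Y_0)S=\sum_{A\leq C}b_{d,(A\cup C)\setminus\{0,d\}}(q)
\prod_{a\in A}\ul{Y_a}\prod_{c\in C}\ul{X_c}.
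\end{equation}
The pairs $A\leq C$ with a given $I$ are listed by the four summands
of~\eqref{WI}. The first is the case $0\in C$, which forces
$A=\emptyset$. The second is the case $d\in A$, which forces
$C=\emptyset$. In the remaining cases $A\cup C=I$, and either
$A\cap C=\{j\}$ (third summand), or $A\cap C=\emptyset$ and
$j=\min(C\cup\{d\})$ (fourth summand).
\end{proof}

\subsection{Proof of Corollary~\ref{funeq}}\label{proof cor}

Regard $q,X_0,\dots,X_{d-1},Y_0,\dots,Y_d$ as indeterminates, keep
$X_d=1$, and let a bar denote the field automorphism that inverts all
the indeterminates. Let $P$ be the matrix with $(i,j)$-entry
$\binom{j}{i}_q$, for $0\leq i,j\leq d$. The standard $q$-binomial
inversion formula says that $P^{-1}$ has $(i,j)$-entry
$(-1)^{j-i}q^{\binom{j-i}{2}}\binom{j}{i}_q$ for $i\leq j$. (It
follows from
$\binom{k}{j}_q\binom{j}{i}_q=\binom{k}{i}_q\binom{k-i}{j-i}_q$ and
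$\sum_r(-1)^rq^{\binom r2}\binom{h}{r}_q=0$ for $h>0$.) Since
$$\binom{j}{i}_{q^{-1}}=q^{-i(j-i)}\binom{j}{i}_q
\qquad\text{and}\qquad
\binom j2-i(j-i)=\binom i2+\binom{j-i}2,$$
we get $\ol{P}E=EP^{-1}$, where
$E:=\diag\bigl((-1)^iq^{\binom i2}\bigr)_{0\leq i\leq d}$. Therefore
$\ol{T}D=DT^{-1}$ for
$$T:=\begin{pmatrix}P&P\\0&P\end{pmatrix},\qquad
D:=\begin{pmatrix}E&0\\0&-E\end{pmatrix}.$$

Let $f:=(\eta_0,\dots,\eta_d,\xi_0,\dots,\xi_d)^{\mathrm t}$ be the
solution given by Lemma~\ref{solve}, and put
$\Delta:=\diag(Y_0,\dots,Y_d,X_0,\dots,X_d)$. Then~\eqref{system}
reads $f=\Delta Tf$. The vector $g:=DTf=\Delta^{-1}Df$ solves the
barred system, because
$$\ol{\Delta}\,\ol{T}g=\Delta^{-1}DT^{-1}Tf=g.$$
Its last coordinate is $(-1)^{d+1}q^{\binom d2}$, so the uniqueness in
Lemma~\ref{solve} gives $\ol{f}=(-1)^{d+1}q^{-\binom d2}g$. The first
coordinates of $f$ and $g$ are $Y_0S$ and $S$, whence
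$$\ol{S}=(-1)^{d+1}q^{-\binom d2}\,Y_0\,S.$$

Now substitute~\eqref{data}. By Theorem~\ref{main} and
Lemma~\ref{solve}, the local zeta function is
$S\prod_{i=1}^d\zeta_p(s-i)$. Inverting $p$ multiplies $\zeta_p(s-i)$
by $-p^{i-s}$. It therefore multiplies the local zeta function by
$$-p^{\binom d2+(nd-ns)+\binom{d+1}2-ds}
=-p^{\binom{2n-1}{2}-(2n-1)s}.$$
This proves the corollary.\qed

\subsection{Proof of Theorem~\ref{main}}\label{proof thm}

All sums are formal power series in $p^{-s}$. Put $G:=G_n$ and
$L:=\Z^d$. By a \emph{lattice} we mean a subgroup of $p$-power index
in~$L$. For a lattice $\Lambda$ and an integer $m\geq0$ define
$$\Lambda_m:=\{v\in L\mid p^mv\in\Lambda\},\qquad
w(m,\Lambda):=p^{-ms}\,|L:\Lambda|^{n-s}\,|L:\Lambda_m|^{1-s}.$$
We first show that
\begin{equation}\label{reduction}
\zeta^{\leq}_{G,p}(s)=\prod_{i=1}^d\zeta_p(s-i)\cdot
\sum_{m\geq0}\sum_{\Lambda}w(m,\Lambda).
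\end{equation}

Use the given generators to identify the centre
$Z=\langle y_1,\dots,y_d\rangle$ with $L$, and $G/Z$ with
$L\oplus\Z$. The commutator of $(a,k)$ and $(b,l)$ is then $la-kb$.
A subgroup of $p$-power index in $L\oplus\Z$ has the form
$$U=B\oplus\Z(a,p^m),$$
where the lattice $B=U\cap L$, the integer $m\geq0$ and the coset
$a+B\in L/B$ are unique and may be chosen freely. So each pair $(m,B)$
accounts for $|L:B|$ subgroups $U$, all of index $p^m|L:B|$. In
particular
$\zeta^\leq_{\Z^{d+1},p}(s)=\zeta_p(s)\,\zeta^\leq_{\Z^d,p}(s-1)$, and
induction on $d$ gives the classical formula
$\zeta^\leq_{\Z^d,p}(s)=\prod_{i=0}^{d-1}\zeta_p(s-i)$.

Fix such a $U$ and a lattice $\Lambda\leq Z$. The preimage
$\widetilde U$ of $U$ in $G$ has commutator subgroup $p^mB$. The
subgroups $H\leq G$ with $HZ=\widetilde U$ and $H\cap Z=\Lambda$
correspond to the complements $H/\Lambda$ of the central subgroup
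$Z/\Lambda$ in $\widetilde U/\Lambda$. As $U$ is abelian, a complement
can exist only if $\widetilde U/\Lambda$ is abelian, that is, if
$B\subseteq\Lambda_m$. In that case the complements correspond to the
$|L:\Lambda|^n$ ways of lifting a fixed basis of $U\cong\Z^n$ to
$\widetilde U/\Lambda$. Each such $H$ has index
$p^m|L:B|\,|L:\Lambda|$. Thus
$$\zeta^{\leq}_{G,p}(s)=\sum_{m\geq0}\sum_\Lambda
p^{-ms}|L:\Lambda|^{n-s}\sum_{B\subseteq\Lambda_m}|L:B|^{1-s}.$$
Since $\Lambda_m\cong\Z^d$, the inner sum equals
$|L:\Lambda_m|^{1-s}\zeta^\leq_{\Z^d,p}(s-1)$. This
proves~\eqref{reduction}.

\medskip
To evaluate~\eqref{reduction} we compare $\Lambda$ with $\Lambda_1$.
Let $r(\Lambda)$ be the dimension of the image of $\Lambda$ in the
$\Fp$-vector space $L/pL$.

\begin{lemma}\label{step}
Let $M$ be a lattice with $r(M)=j$, and let $0\leq i\leq d$. There are
exactly $\binom{j}{i}_q\,p^{i(d-i)}$ lattices $\Lambda$ with
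$\Lambda_1=M$ and $r(\Lambda)=i$. Each of them has index $p^{d-i}$
in~$M$.
\end{lemma}

\begin{proof}
The condition $\Lambda_1=M$ says that $\Lambda\cap pL=pM$.
Equivalently, $pM\subseteq\Lambda\subseteq M$ and the subspace
$\Lambda/pM$ of $M/pM\cong\Fp^d$ meets the kernel $K$ of the natural
map $M/pM\to L/pL$ trivially. In this case
$r(\Lambda)=\dim\Lambda/pM$, which gives the index. Now $\dim K=d-j$.
To specify an $i$-dimensional subspace that meets $K$ trivially, we
choose its image in $(M/pM)/K\cong\Fp^j$ and lift a fixed basis of
that image. The number of choices is
$\binom{j}{i}_p\,p^{i(d-j)}=\binom{j}{i}_q\,p^{i(d-i)}$.
\end{proof}

Split the double sum in~\eqref{reduction} into the parts
$$\xi_i:=\sum_{r(\Lambda)=i}w(0,\Lambda),\qquad
\eta_i:=\sum_{m\geq1}\ \sum_{r(\Lambda)=i}w(m,\Lambda)
\qquad(0\leq i\leq d).$$
We have $\xi_d=1$: if $\Lambda+pL=L$, then the finite $p$-group
$L/\Lambda$ is $p$-divisible, so $\Lambda=L$.

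Suppose that $r(\Lambda)=i$. Then $|L:\Lambda|=p^{d-i}|L:\Lambda_1|$
by Lemma~\ref{step}. Moreover $\Lambda_0=\Lambda$, and
$\Lambda_m=(\Lambda_1)_{m-1}$ for $m\geq1$. Hence
\begin{alignat*}{2}
w(0,\Lambda)&=p^{(d-i)(n+1-2s)}\,w(0,\Lambda_1)
&&=p^{-i(d-i)}X_i\,w(0,\Lambda_1),\\
w(m,\Lambda)&=p^{(d-i)(n-s)-s}\,w(m-1,\Lambda_1)
&&=p^{-i(d-i)}Y_i\,w(m-1,\Lambda_1)\qquad(m\geq1).
\end{alignat*}
Sum these identities over all $\Lambda$ with $r(\Lambda)=i$, the
second one also over $m\geq1$, and collect the lattices with the same
$\Lambda_1$. By Lemma~\ref{step} we obtain
$$\xi_i=X_i\sum_{j=i}^d\binom{j}{i}_q\xi_j,\qquad
\eta_i=Y_i\sum_{j=i}^d\binom{j}{i}_q(\eta_j+\xi_j).$$
This is the system~\eqref{system}. Lemma~\ref{solve}, applied in the
field $\Q((p^{-s}))$, gives
$$\sum_{m\geq0}\sum_\Lambda w(m,\Lambda)=\frac{W}{1-Y_0}
=\zeta_p(ns-n(n-1))\,W.$$
Together with~\eqref{reduction}, this proves Theorem~\ref{main}.\qed

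\end{document}
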